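\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Stability of $p$-Bergman spaces]
{Stability of $p$-Bergman spaces and approximation in the mean on Stein compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that for $0<p<2$ the Bergman space $A^p$ of a bounded
pseudoconvex domain varies continuously with the domain and with the
exponent, without any assumption on the boundary. This gives Bers'
approximation theorem on every Stein compact and the continuity of
the $p$-Bergman kernel. The range of $p$ is sharp.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\mathbb{C}^n$ be a bounded open set, and let
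$A^p(\Omega)$ be the space of holomorphic functions on $\Omega$ which
are $L^p$ for the Lebesgue measure $\lambda$. The $p$-Bergman kernel is
$$K_{\Omega,p}(z):=\sup\Big\{|f(z)|^p:\ f\in A^p(\Omega),\
\int_\Omega|f|^pd\lambda\le1\Big\}.$$
A compact set $K$ in a complex manifold is a Stein compact if it has
a basis of Stein neighborhoods. We write $K^\circ$ for its interior
and $\mathcal{O}(K)$ for the functions holomorphic near $K$.

In \cite{Bers}, Bers proved that $\mathcal{O}(K)$ is dense in
$A^1(K^\circ)$ for every compact $K\subset\mathbb{C}$. The same is true
for $1<p<2$, whereas for $p\ge2$ the answer depends on capacities
(see \cite{Sin}, \cite{Hav}, \cite{Hed}). In several variables the
question reads:

\medskip
\emph{\textbf{Approximation problem:} Let $0<p<2$. Is $\mathcal{O}(K)$
dense in $A^p(K^\circ)$ for every Stein compact $K$?}
\medskip

The earlier results of this kind known to us assume some regularity of
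the boundary. For example, Laurent-Thi\'ebaut and Shaw \cite{LS} treat
Lipschitz domains for $p=2$ (see also the survey \cite{FFW}).

A related question concerns the dependence on parameters:

\medskip
\emph{\textbf{Continuity problem:} Let $0<p<2$. Is $K_{\Omega,p}$
continuous in $p$ and in $\Omega$, for arbitrary bounded pseudoconvex
$\Omega$?}
\medskip

The dependence on $p$ was studied by Chen and Zhang \cite{CZ}. Chen
and Xiong \cite{CX2} obtained log-Lipschitz continuity on $[1,2]$ when
the hyperconvexity index of $\Omega$ is positive. For $p=2$, Chen
\cite{Chen} proved H\"older continuity in $\Omega$ along H\"older
families of hyperconvex domains. As far as we know, both problems have
remained open without such hypotheses.

Pseudoconvex open sets are not assumed to be connected, and
\emph{every holomorphic function is extended by zero outside its domain
of definition}. Put
$$\delta_\Omega(z):=\operatorname{dist}(z,\mathbb{C}^n\setminus\Omega),
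\qquad z\in\mathbb{C}^n.$$
For open subsets of a fixed ball, we write $\Omega_j\to\Omega$ if
$\delta_{\Omega_j}\to\delta_\Omega$ uniformly, that is, if the
complements converge in the Hausdorff distance. By Dini's theorem, a
decreasing sequence converges to the interior of its intersection.

The next theorem answers both questions affirmatively.

\begin{Theorem}
\label{t:main}(solution of the approximation and continuity problems)
Let $\Omega_j$ be pseudoconvex open subsets of a fixed ball in
$\mathbb{C}^n$, with $\Omega_j\to\Omega$. Let $0<p<2$,
$f\in A^p(\Omega)$ and $\varepsilon>0$. Then there exist $r>p$, $j_0$,
and holomorphic functions $f_j$ on $\Omega_j$ $(j\ge j_0)$, such that
$$\int_{\mathbb{C}^n}|f_j-f|^pd\lambda<\varepsilon
\qquad\text{and}\qquad
\sup_{j\ge j_0}\int_{\Omega_j}|f_j|^rd\lambda<+\infty.$$
\end{Theorem}

\begin{Corollary}
\label{c:stein}
Let $K$ be a Stein compact in a complex manifold with a smooth positive
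volume form, and let $0<p<2$. Then every $f\in A^p(K^\circ)$ is a limit
in $L^p(K)$ of functions in $\mathcal{O}(K)$. If $K\subset\mathbb{C}^n$
is polynomially convex, they can be taken to be polynomials.
\end{Corollary}

As in Bers' theorem, the poles can be prescribed.

\begin{Corollary}
\label{c:bers}
Let $H_1,H_2,\dots$ be complex hypersurfaces of a bounded pseudoconvex
domain $D$, and let $\Omega=D\setminus\overline{\bigcup_j H_j}$. Then
every $f\in A^1(\Omega)$ is a limit in $L^1(D)$ of meromorphic functions
on $D$, each having only simple poles, along finitely many $H_j$.
\end{Corollary}

\begin{Corollary}
\label{c:kernel}
Let $0<p<2$.

1). For every bounded pseudoconvex open set $\Omega$, the union
$\bigcup_{r>p}A^r(\Omega)$ is dense in $A^p(\Omega)$.

2). If $\Omega_j\to\Omega$ as in Theorem \ref{t:main} and $p_j\to p$,
then $K_{\Omega_j,p_j}\to K_{\Omega,p}$ locally uniformly on $\Omega$.
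\end{Corollary}

Part 1) is an analogue, for singularities along an arbitrary
pseudoconvex boundary, of the strong openness theorem of Guan and Zhou
\cite{GZ2}. Theorem \ref{t:main} and Corollary \ref{c:stein} fail for
every $p\ge2$, and Corollary \ref{c:kernel} fails at $p=2$; see Section
\ref{s:sharp}.

The proof replaces bounded plurisubharmonic exhaustion functions, which
need not exist, by functions that are bounded in the mean. Their
construction also gives:

\begin{Theorem}
\label{t:exhaustion}
Every bounded pseudoconvex open set $\Omega\subset\mathbb{C}^n$ has a
continuous plurisubharmonic exhaustion function $\Psi\ge0$ such that
$$\int_\Omega e^{\Psi}d\lambda<+\infty.$$
\end{Theorem}

\section{Some results needed for the proof}

This section contains the two ingredients of Theorem \ref{t:main},
namely Propositions \ref{p:barrier} and \ref{p:approx}. We denote by
$\Delta$ the unit disc, and by $B\subset\mathbb{C}^n$ an open ball of
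diameter $1$. Note that $\lambda(B)\le1$.

\subsection{$L^p$ extension theorem with optimal constant}

For $p=2$ the following theorem is due to B\l ocki \cite{Blo} and to
Guan and Zhou \cite{GZ1}. The case $p<2$ follows from it by the
iteration of Berndtsson and P\u{a}un \cite{BP}; see
\cite[Section 3.6]{GZ1}.

\begin{Theorem}
\label{t:ext}
Let $\mathcal{D}\subset\mathbb{C}^n\times\Delta$ be a bounded
pseudoconvex open set, and put
$\mathcal{D}_0=\{z:(z,0)\in\mathcal{D}\}$. Let $\varphi$ be a continuous
plurisubharmonic function on $\mathcal{D}$, and let $0<p\le2$. Then every
holomorphic function $f$ on $\mathcal{D}_0$ has a holomorphic extension
$F$ to $\mathcal{D}$ with
$$\frac1\pi\int_{\mathcal{D}}|F|^pe^{-\varphi}d\lambda\le
\int_{\mathcal{D}_0}|f|^pe^{-\varphi(\cdot,0)}d\lambda.$$
\end{Theorem}

\subsection{Plurisubharmonic functions bounded in the mean}

We apply Theorem \ref{t:ext} on varying slices, using as in \cite{GZ2}
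that its constant does not depend on the slice. The functions in the
next lemma are those by which Ning, Zhang and Zhou \cite{NZZ} showed that
$K_{\Omega,p}$ is exhaustive for $p<2$.

\begin{Lemma}
\label{l:peak}
Let $\Omega\subset B$ be pseudoconvex, and let $a\in\Omega$. Then there
exists a holomorphic function $h_a$ on $\Omega$ such that
$$h_a(a)=\frac{1}{\delta_\Omega(a)},\qquad
\int_\Omega|h_a|d\lambda\le2\pi^n.$$
\end{Lemma}

\begin{proof}
After a translation and a unitary transformation, we have
$0\in\partial\Omega$ and $a=(\delta_\Omega(a),0,\dots,0)$. Then
$\Omega\subset\Delta^n$. On $\Omega\cap\{z_2=\dots=z_n=0\}$ the function
$1/z_1$ is holomorphic, with $L^1$ norm at most $2\pi$. Apply Theorem
\ref{t:ext} $n-1$ times, with $p=1$ and $\varphi=0$.
\end{proof}

\begin{Proposition}
\label{p:barrier}
There exist constants $M$ and $T_0$, depending only on $n$, with the
following property. For every pseudoconvex $\Omega\subset B$ and every
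integer $T\ge T_0$, there exists a continuous plurisubharmonic function
$\psi_T\ge0$ on $\Omega$, such that

1). $\psi_T\ge1$ where $\delta_\Omega\le e^{-T}$;

2). $\psi_T=0$ where $\delta_\Omega\ge e^{-T/(8n)}$;

3). $\int_\Omega e^{T\psi_T/4}d\lambda\le e^{MT}$.
\end{Proposition}

\begin{proof}
Write $\delta=\delta_\Omega$. The constants $C$ below depend only on $n$,
and $T_0$ is chosen large in terms of them. The submean value inequality
and Cauchy's estimate give
\begin{equation}
\label{e:pointwise}
|h_a|\le C\delta^{-2n},\qquad|\nabla h_a|\le C\delta^{-2n-1}
\end{equation}
on $\Omega$, for all $a\in\Omega$.

For each integer $k\ge T$, put
$$S_k=\{e^{-k-1}\le\delta\le e^{-k}\},\qquad\rho_k=e^{-(2n+1)k}.$$
Choose a maximal subset $E_k\subset S_k$ whose points have mutual
distances at least $\rho_k$. The balls $B(a,\rho_k)$, $a\in E_k$, cover
$S_k$, and a comparison of volumes gives
\begin{equation}
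\label{e:count}
\#E_k\le Ce^{2n(2n+1)k}.
\end{equation}
Define
$$\psi_T=\max\Big\{0,\ \sup_{k\ge T,\ a\in E_k}
\Big(\frac4k\log|h_a|-2\Big)\Big\}.$$

If $\delta(z)\ge e^{-k/(8n)}$, then $|h_a(z)|\le Ce^{k/4}\le e^{k/2}$ by
\eqref{e:pointwise}, so the terms with index $k$ are nonpositive at $z$.
This proves 2). It also shows that $\psi_T$ is locally the maximum of $0$
and finitely many terms. Hence $\psi_T$ is continuous and
plurisubharmonic.

Let $a\in E_k$. On $B(a,\rho_k)$ we have $\delta\ge e^{-k-2}$, and
therefore $|\nabla h_a|\le C/\rho_k$. As $h_a(a)\ge e^k$, it follows that
$$|h_a|\ge e^k-C\ge e^{3k/4}\qquad\text{on }B(a,\rho_k).$$
Thus $\psi_T\ge1$ on every $S_k$ with $k\ge T$, which is 1).

Finally, let $N=2n(2n+1)+1$. Since $T/k\le1$, we have
$$|h_a|^{T/k}=e^{NT}\big(e^{-Nk}|h_a|\big)^{T/k}
\le e^{NT}\big(1+e^{-Nk}|h_a|\big).$$
Consequently
$$e^{T\psi_T/4}\le e^{NT}\Big(1+\sum_{k\ge T}\sum_{a\in E_k}
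e^{-Nk}|h_a|\Big).$$
By Lemma \ref{l:peak} and \eqref{e:count}, the integral of the right side
is at most $e^{NT}(1+C\sum_{k\ge T}e^{-k})$. So 3) holds with $M=N+1$.
\end{proof}

\subsection{An inequality on the unit disc}

The next lemma is a form of the complex uniform convexity of $L^p$
(compare \cite{DGT}).

\begin{Lemma}
\label{l:disc}
Let $0<p\le2$ and $g\in A^p(\Delta)$. Put
$$A=\frac1\pi\int_\Delta|g|^pd\lambda,\qquad E=A-|g(0)|^p\ge0.$$
Then
$$|g(1/2)-g(0)|^p\le C_1E^{p/2}A^{1-p/2},$$
where $C_1$ is an absolute constant.
\end{Lemma}

\begin{proof}
By homogeneity we may assume $A=1$. Then $|g|^p\le16$ on
$\{|\tau|\le3/4\}$, by the submean value inequality. Let $\mu$ be the
Laplacian of the subharmonic function $|g|^p$. It has density
$p^2|g|^{p-2}|g'|^2$ outside the zeros of $g$. Integrating Jensen's
formula over the radius, we get
$$E=\frac1{2\pi}\int_\Delta\Big(\log\frac1{|\tau|}
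-\frac{1-|\tau|^2}{2}\Big)d\mu(\tau).$$
The integrand is positive on $\Delta$, and bounded away from zero on
$\{|\tau|\le3/4\}$. Hence, with absolute constants $c,c'>0$,
$$E\ge c\,p^2\,16^{1-2/p}\int_{|\tau|<3/4}|g'|^2d\lambda
\ge c'p^2\,16^{1-2/p}\,|g(1/2)-g(0)|^2.$$
The last step is the submean value inequality for $|g'|^2$ at the points
of $[0,1/2]$. Raise this to the power $p/2$, and note that $p^{-p}$ is
bounded on $(0,2]$.
\end{proof}

\subsection{Approximation from a sublevel set}

Throughout this subsection, $D\subset\mathbb{C}^n$ is a bounded
pseudoconvex open set, $\psi\ge0$ is a continuous plurisubharmonic
function on $D$, and
$$D_t=\{z\in D:\psi(z)<t\}.$$
We do not assume that $\psi$ is an exhaustion function.

We first enlarge a sublevel set by a fixed factor. To do so, we put the
sets $D_t$ into a family over the disc, as in \cite{BL}, and apply the
extension theorem in the direction of the disc, as in \cite{GZ1}. Here the
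exact constant in Theorem \ref{t:ext} is essential.

\begin{Lemma}
\label{l:step}
Let $0<p\le2$, $t>0$ and $c\ge0$. Let $f$ be holomorphic on $D_t$, with
$$I=\int_{D_t}|f|^pe^{-c\psi}d\lambda<+\infty,\qquad
m=\int_{D_t\setminus D_{t/2}}|f|^pe^{-c\psi}d\lambda.$$
Then there exists a holomorphic function $g$ on $D_{9t/8}$, such that
\begin{align}
\int_{D_{9t/8}\setminus D_{t/2}}|g|^pe^{-c\psi}d\lambda&\le16m,
\label{e:step1}\\
\int_{D}|g-f|^pe^{-c\psi}d\lambda&\le C_2\,m^{p/2}I^{1-p/2},
\label{e:step2}
\end{align}
where $C_2$ is an absolute constant.
\end{Lemma}

\begin{proof}
The open set
$$\mathcal{D}=\Big\{(z,\tau)\in D\times\Delta:\
\psi(z)<t\Big(1+\frac12\operatorname{Re}\tau\Big)\Big\}$$
is pseudoconvex, and its fibre over $\tau=0$ is $D_t$. It contains both
$$D_{t/2}\times\Delta\qquad\text{and}\qquad
D_{9t/8}\times\{|\tau-1/2|<1/4\}.$$
Theorem \ref{t:ext} gives an extension $F$ of $f$ with
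\begin{equation}
\label{e:opt}
\frac1\pi\int_{\mathcal{D}}|F|^pe^{-c\psi}d\lambda\le I.
\end{equation}
For $z\in D_{t/2}$, put
$$A(z)=\frac1\pi\int_\Delta|F(z,\tau)|^pd\lambda(\tau),\qquad
E(z)=A(z)-|f(z)|^p\ge0.$$
Subtracting $\int_{D_{t/2}}|f|^pe^{-c\psi}d\lambda$ from both sides of
\eqref{e:opt}, we obtain
\begin{equation}
\label{e:excess}
\int_{D_{t/2}}Ee^{-c\psi}d\lambda+
\frac1\pi\int_{\mathcal{D}\setminus(D_{t/2}\times\Delta)}
|F|^pe^{-c\psi}d\lambda\le m.
\end{equation}

Let $g=F(\cdot,1/2)$ on $D_{9t/8}$. The submean value inequality on the
disc $\{|\tau-1/2|<1/4\}$, together with \eqref{e:excess}, gives
\eqref{e:step1}.

By \eqref{e:opt}, the integral of $Ae^{-c\psi}$ over $D_{t/2}$ is at most
$I$. So Lemma \ref{l:disc}, H\"older's inequality and \eqref{e:excess}
give
$$\int_{D_{t/2}}|g-f|^pe^{-c\psi}d\lambda\le
C_1\int_{D_{t/2}}E^{p/2}A^{1-p/2}e^{-c\psi}d\lambda
\le C_1m^{p/2}I^{1-p/2}.$$
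Since $|g-f|^p\le2(|g|^p+|f|^p)$, the integral over $D\setminus D_{t/2}$
is at most $34m$. As $m\le I$, inequality \eqref{e:step2} holds with
$C_2=C_1+34$.
\end{proof}

For $p=2$, estimates like the following one come from the
$\bar\partial$-estimate of Donnelly and Fefferman \cite{DF} (see
\cite{Chen}). For $p<2$ we obtain it by iterating Lemma \ref{l:step}.

\begin{Proposition}
\label{p:approx}
Let $0<p_0\le p\le2$. Let $f\in A^p(D_1)$, and put
$$I=\int_{D_1}|f|^pd\lambda,\qquad
m=\int_{D_1\setminus D_{1/2}}|f|^pd\lambda.$$
Then there exists a holomorphic function $F$ on $D$, such that
$$\int_D|F-f|^pe^{-72\psi}d\lambda\le C_3\,m^{p/2}I^{1-p/2},$$
where $C_3$ depends only on $p_0$.
\end{Proposition}

\begin{proof}
For $c\ge0$, put
$$N_c(u)=\Big(\int_D|u|^pe^{-c\psi}d\lambda\Big)^{1/2}.$$
This quantity decreases with $c$. It satisfies the triangle inequality,
by $|u+v|^{p/2}\le|u|^{p/2}+|v|^{p/2}$ and Minkowski's inequality in
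$L^2$.

Let $t_k=(9/8)^k$, $c_0=0$ and $c_{k+1}=c_k+8/t_k$. Then $c_k$ increases
to $72$. Start with $g_0=f$. Given $g_k$ on $D_{t_k}$, apply Lemma
\ref{l:step} to it with $t=t_k$ and $c=c_k$. Denote by $I_k$ and $m_k$ the
two integrals in that lemma, and by $g_{k+1}$ the resulting function on
$D_{t_{k+1}}$. By \eqref{e:step2}, $I_{k+1}$ is again finite.

Outside $D_{t_{k+1}/2}$ we have $(c_{k+1}-c_k)\psi\ge4$. Hence
\eqref{e:step1} gives
$$m_{k+1}\le16e^{-4}m_k\le m_k/2,$$
so that $m_k\le2^{-k}m$. Let $J_k=\max_{i\le k}I_i$. By \eqref{e:step2},
\begin{equation}
\label{e:cauchy}
N_{c_k}(g_{k+1}-g_k)\le
\sqrt{C_2}\;2^{-kp_0/4}\,m^{p/4}J_k^{1/2-p/4}.
\end{equation}
Since $m\le I\le J_k$ and $\sqrt{I_{k+1}}\le N_{c_k}(g_{k+1})$, it follows
that
$$\sqrt{J_{k+1}}\le\big(1+\sqrt{C_2}\;2^{-kp_0/4}\big)\sqrt{J_k}.$$
Thus $J_k\le CI$ for all $k$, where $C$ depends only on $p_0$. Returning to
\eqref{e:cauchy}, we find
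$$\sum_{k\ge0}N_{72}(g_{k+1}-g_k)\le C'm^{p/4}I^{1/2-p/4},$$
where $C'$ depends only on $p_0$.

So $g_k$ converges in $L^p(D,e^{-72\psi}d\lambda)$ to a function $F$
satisfying the required estimate. Each relatively compact open subset of
$D$ lies in $D_{t_k}$ for large $k$, and $\psi$ is bounded on it. By the
submean value inequality the convergence is locally uniform, and $F$ is
holomorphic on $D$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}

We apply Proposition \ref{p:approx} with an exponent slightly larger than
$p$, and then remove the weight by Proposition \ref{p:barrier}.

After a dilation, we may assume that all $\Omega_j$, and hence $\Omega$,
lie in $B$. We may also assume $\int_\Omega|f|^pd\lambda\le1$. In this
section $C$ denotes constants depending only on $n$ and $p$.

\subsection{Step 1: choice of the sublevel set}

Let $T\ge T_0$ be a large integer. Put
$$V_T=\{\delta_\Omega\ge2e^{-T/(8n)}\},\qquad
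\eta_T=\int_{\Omega\setminus V_T}|f|^pd\lambda.$$
Then $\eta_T\to0$ as $T\to+\infty$. Choose $j_0=j_0(T)$ such that
$$|\delta_{\Omega_j}-\delta_\Omega|\le e^{-T}/2\qquad(j\ge j_0).$$

Fix $j\ge j_0$. Let $\psi$ be the function $\psi_T$ of Proposition
\ref{p:barrier} for the set $\Omega_j$, and let
$U=\{z\in\Omega_j:\psi(z)<1\}$. Properties 1) and 2) of that proposition
give
\begin{equation}
\label{e:incl}
V_T\subset\{\psi=0\}\subset U\subset\{\delta_\Omega>e^{-T}/2\}.
\end{equation}
In particular $f$ is holomorphic on $U$. By the submean value inequality,
for large $T$,
\begin{equation}
\label{e:sup}
|f|^p\le Ce^{2nT}\le e^{3nT}\qquad\text{on }U.
\end{equation}

\subsection{Step 2: approximation with a larger exponent}

Put
$$\theta=576,\qquad r=p+\frac\theta T,\qquad q=p+\frac{2\theta}T.$$
As $p<2$, we may take $T$ so large that $q\le2$. By \eqref{e:sup},
\begin{equation}
\label{e:exponent}
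\max\{|f|^r,|f|^q\}\le e^{6n\theta/p}|f|^p\qquad\text{on }U.
\end{equation}
Combining this with \eqref{e:incl}, we get
$$\int_U|f|^qd\lambda\le C,\qquad
\int_{\{1/2\le\psi<1\}}|f|^qd\lambda\le C\eta_T.$$

Apply Proposition \ref{p:approx} to $f|_U$ on $D=\Omega_j$, with exponent
$q$ and with $p_0=p$. It gives a holomorphic function $f_j$ on $\Omega_j$,
such that $u=f_j-\mathbf{1}_Uf$ satisfies
\begin{equation}
\label{e:weighted}
\int_{\Omega_j}|u|^qe^{-72\psi}d\lambda\le C\eta_T^{q/2}.
\end{equation}

\subsection{Step 3: removal of the weight}

By H\"older's inequality,
$$\int_{\Omega_j}|u|^rd\lambda\le
\Big(\int_{\Omega_j}|u|^qe^{-72\psi}d\lambda\Big)^{\frac rq}
\Big(\int_{\Omega_j}e^{\frac{72r}{q-r}\psi}d\lambda\Big)^{\frac{q-r}q}.$$
Our choice of $\theta$ gives $72r/(q-r)\le144T/\theta=T/4$. So by property
3) of Proposition \ref{p:barrier}, the second factor is at most
$$\big(e^{MT}\big)^{\theta/(qT)}\le e^{M\theta/p},$$
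which depends neither on $T$ nor on $j$. Together with \eqref{e:weighted}
and $\lambda(B)\le1$, this yields
$$\int_{\Omega_j}|u|^rd\lambda\le C\eta_T^{r/2},\qquad
\int_{\Omega_j}|u|^pd\lambda\le C\eta_T^{p/2}.$$

By \eqref{e:incl} we have
$\int_{\Omega\setminus U}|f|^pd\lambda\le\eta_T\le1$, and by
\eqref{e:exponent} we have $\int_U|f|^rd\lambda\le C$. Therefore
$$\int_{\mathbb{C}^n}|f_j-f|^pd\lambda\le C\eta_T^{p/2},\qquad
\int_{\Omega_j}|f_j|^rd\lambda\le C$$
for all $j\ge j_0(T)$. Choosing $T$ with $C\eta_T^{p/2}<\varepsilon$ finishes
the proof. \qed

\section{Proofs of the corollaries and of Theorem \ref{t:exhaustion}}

\subsection{Proof of Corollary \ref{c:stein}}

Replace the ambient manifold by a Stein neighborhood $X$ of $K$, embedded
as a closed submanifold of some $\mathbb{C}^N$. Choose decreasing Stein
open sets $W_j\subset\subset X$ with intersection $K$.

We use the tubular neighborhood theorem of Docquier and Grauert (see
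\cite[Section 3.3]{For}): there is a holomorphic subbundle
$\nu\subset X\times\mathbb{C}^N$, complementary to $TX$, such that
$(x,v)\mapsto x+v$ is biholomorphic near the zero section of $\nu$. Choose
$\rho>0$ so that this map is biholomorphic near
$\{x\in\overline{W}_1,\ |v|\le\rho\}$. For open $W\subset W_1$, put
$$\widetilde W=\{x+v:\ x\in W,\ v\in\nu_x,\ |v|<\rho\}.$$

The total space of $\nu|_{W_j}$ is Stein, and $|v|$ is plurisubharmonic on
it. So the $\widetilde W_j$ are bounded pseudoconvex open sets in
$\mathbb{C}^N$. They decrease, and the interior of their intersection is
$\widetilde{K^\circ}$. The function $\tilde f(x+v)=f(x)$ belongs to
$A^p(\widetilde{K^\circ})$. By Theorem \ref{t:main}, for each
$\varepsilon>0$ there is a holomorphic function $G$ on some
$\widetilde W_j$ with $\int|G-\tilde f|^pd\lambda<\varepsilon$.

For each $x\in K$, the function $v\mapsto G(x+v)-f(x)$ is holomorphic on
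the ball of radius $\rho$ in $\nu_x$. The submean value inequality on these
balls and Fubini's theorem give
$$\int_K|G-f|^pdV\le C\varepsilon,$$
where $dV$ is the given volume form and $C$ is independent of
$\varepsilon$. This proves the first assertion. The second follows from
the Oka--Weil theorem. \qed

\subsection{Proof of Corollary \ref{c:bers}}

The sets $\Omega_j=D\setminus(H_1\cup\dots\cup H_j)$ are pseudoconvex and
decreasing, and the interior of their intersection is $\Omega$. By Theorem
\ref{t:main}, $f$ is a limit in $L^1(D)$ of functions in
$\bigcup_jA^1(\Omega_j)$.

Let $g\in A^1(\Omega_j)$, and let $s$ be a reduced local equation of
$H_1\cup\dots\cup H_j$. At a regular point of this hypersurface, the
Laurent expansion of $g$ shows that $sg$ extends holomorphically. The
singular points have codimension at least two, so $sg$ extends across them
too. \qed

\subsection{Proof of Corollary \ref{c:kernel}}

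Part 1) is the case $\Omega_j=\Omega$ of Theorem \ref{t:main}. For 2), it
suffices to show that $K_{\Omega_j,p_j}(z_j)\to K_{\Omega,p}(z)$ whenever
$z_j\to z\in\Omega$.

Let $g_j\in A^{p_j}(\Omega_j)$ satisfy $\int|g_j|^{p_j}d\lambda\le1$. Near
any compact subset of $\Omega$, the $g_j$ are holomorphic and uniformly
bounded for large $j$. By Fatou's lemma, every locally uniform limit $g$ of
a subsequence satisfies $\int_\Omega|g|^pd\lambda\le1$. Montel's theorem
therefore gives
$$\limsup_{j\to+\infty}K_{\Omega_j,p_j}(z_j)\le K_{\Omega,p}(z).$$

Conversely, let $f\in A^p(\Omega)$ with $\int|f|^pd\lambda=1$, and take
$\varepsilon$, $r$, $f_j$ as in Theorem \ref{t:main}. We have
$$\sup_{x\ge0}\frac{|x^{p_j}-x^p|}{1+x^r}\to0.$$
So the uniform $L^r$ bound implies
$$\limsup_{j\to+\infty}\int|f_j|^{p_j}d\lambda
=\limsup_{j\to+\infty}\int|f_j|^pd\lambda\le(1+\sqrt\varepsilon)^2.$$
The submean value inequality near $z$ gives
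$|f_j(z_j)-f(z_j)|^p\le C\varepsilon$ for large $j$, with $C$ independent of
$\varepsilon$. Letting $j\to+\infty$ and then $\varepsilon\to0$, we get
$$\liminf_{j\to+\infty}K_{\Omega_j,p_j}(z_j)\ge|f(z)|^p.$$
It remains to take the supremum over $f$. \qed

\subsection{Proof of Theorem \ref{t:exhaustion}}

We may assume $\emptyset\ne\Omega\subset B$. Let $\psi_T$ be given by
Proposition \ref{p:barrier}. By 2), the measure $\mu_T$ of $\{\psi_T>0\}$
tends to zero as $T\to+\infty$. Fix $s\ge1$. For $T\ge8s$, property 3) and
H\"older's inequality give $\int_\Omega e^{2s\psi_T}d\lambda\le e^{8Ms}$.
Hence
$$0\le\int_\Omega(e^{s\psi_T}-1)d\lambda\le\mu_T^{1/2}e^{4Ms}\to0.$$

Let $\|\cdot\|_s$ be the $L^s$ norm for the probability measure
$\lambda/\lambda(\Omega)$ on $\Omega$. By the above, we can choose
$T_1<T_2<\cdots$ such that
$$\|e^{\psi_{T_k}}\|_{2^k}\le\exp(2^{-k}).$$
Put $\Psi=\sum_{k\ge1}\psi_{T_k}$. By 2) the sum is locally finite, so
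$\Psi$ is continuous and plurisubharmonic. By 1) we have $\Psi\ge k$ where
$\delta_\Omega\le e^{-T_k}$, so $\Psi$ is an exhaustion function. As
$\sum_k2^{-k}=1$, H\"older's inequality and monotone convergence give
$$\|e^\Psi\|_1\le\prod_{k\ge1}\|e^{\psi_{T_k}}\|_{2^k}\le e.$$
This proves the theorem. \qed

\subsection{Sharpness of the range of $p$}
\label{s:sharp}

The obstructions for $p\ge2$ are classical and already occur in the plane
(see \cite{Hed}, \cite{Car}). We recall two examples.

Let $S=[-1/2,1/2]$. Choose disjoint discs
$U_k\subset\subset\{|z|<3/4\}\setminus S$ whose centers accumulate exactly
at the points of $S$. A point has zero $W^{1,2}$ capacity. So there are
$\chi_k\in C_c^\infty(U_k)$ with $\|\chi_k\|_{W^{1,2}}\le2^{-k}$, equal to
$1$ on a small concentric open disc $B_k$. Take
$\chi_0\in C_c^\infty(\Delta)$ equal to $1$ on $\{|z|\le3/4\}$, and put
$$K=\overline\Delta\setminus\bigcup_{k\ge1}B_k,\qquad
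\chi=\chi_0-\sum_{k\ge1}\chi_k,\qquad f(z)=\log\frac{z-1/2}{z+1/2}.$$
Here $f$ is the branch on $\mathbb{C}\setminus S$ that vanishes at
infinity. Since $K^\circ\cap S=\emptyset$, we have $f\in A^p(K^\circ)$ for
all $p<+\infty$.

The functional
$$L(g)=\int_{K^\circ}g\,\frac{\partial\chi}{\partial\bar z}\,d\lambda$$
is continuous on $L^p(K^\circ)$ for $p\ge2$. It vanishes on
$\mathcal{O}(K)$, because $\chi$ is supported in $K$ and
$\lambda(\partial K)=0$. On the other hand, only $\chi_0$ contributes to
$L(f)$. As $f=-1/z+O(z^{-2})$ at infinity, Stokes' formula gives
$|L(f)|=\pi$. Hence Corollary \ref{c:stein}, and with it Theorem
\ref{t:main}, fails for every $p\ge2$.

Next, let $E\subset\Delta$ be a compact set of Hausdorff dimension zero and
positive logarithmic capacity, and let $\Omega=\Delta\setminus E$. Such a set
is removable for $A^r$ when $r>2$, but not for $A^2$
\cite[Chapter VI]{Car}. So $\bigcup_{r>2}A^r(\Omega)$ lies in the proper
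closed subspace $A^2(\Delta)$ of $A^2(\Omega)$. Moreover
$K_{\Omega,r}=K_{\Delta,r}=K_{\Delta,2}$ for all $r>2$, while
$K_{\Omega,2}\not\equiv K_{\Delta,2}$. Thus both parts of Corollary
\ref{c:kernel} fail at $p=2$. For discontinuities of the kernel at
exponents $p>2$, see \cite[Proposition 1.5]{CX1}.

\end{document}
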